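\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ben}{\begin{enumerate}[{\rm (1)}]}
\newcommand{\een}{\end{enumerate}}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\VV{\mathbb V}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cF{\mathcal F}\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cO{\mathcal O}\def\cT{\mathcal T}\def\cU{\mathcal U}
\def\fF{\mathfrak F}\def\fh{\mathfrak h}\def\fH{\mathfrak H}\def\fB{\mathfrak B}
\def\sS{\mathsf S}\def\sR{\mathsf R}\def\sA{\mathsf A}\def\sB{\mathsf B}
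\def\sG{\mathsf G}\def\sL{\mathsf L}\def\sM{\mathsf M}\def\sQ{\mathsf Q}
\def\sT{\mathsf T}\def\sW{\mathsf W}\def\se{\mathsf e}
\def\bF{\boldsymbol F}\def\one{\mathbf 1}
\def\e{\mathrm e}\def\ii{\mathrm i}\def\dd{\mathrm d}
\def\ttm{\mathrm{2tm}}\def\anc{\mathrm{ancilla}}\def\qpsc{\mathrm{qpsc}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\spec}{sp}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Reg}{\textup{\textbf{(Reg)}}}
\newcommand{\Int}{\textup{\textbf{(Int)}}}
\newcommand{\FGR}{\textup{\textbf{(FGR)}}}
\newcommand{\NESS}{\textup{\textbf{(NESS)}}}

\begin{document}
\title{Entropic Fluctuation Theorems for the Spin--Fermion Model\\
with Integrable Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
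\maketitle

\noindent{\small{\bf Abstract.}
We prove the principle of regular entropic fluctuations for a finite quantum
system weakly coupled to free Fermi reservoirs whose two-point functions are
integrable in time. The couplings are polynomial in the fields, and no
analyticity in the energy variable is required. This extends a theorem of
Benoist, Bruneau, Jak\v si\'c, Panati and Pillet. The result is optimal in two
respects. It fails for correlations decaying like $1/t$. Moreover, the coupling
threshold cannot be made independent of the interval on which the principle
holds, even for entire form factors.}

\tableofcontents

\section{Introduction}

The spin--fermion model describes a finite quantum system exchanging energy with
several free Fermi gases. Its van Hove limit was analyzed in~\cite{Da,SL}, and
its non-equilibrium steady state (NESS) at small fixed coupling was constructed
in~\cite{JP}. Benoist, Bruneau, Jak\v si\'c, Panati and Pillet~\cite{SF} proved
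that the model obeys their principle of regular entropic fluctuations
(PREF)~\cite{B2}; see also the review~\cite{Rev}. This principle contains the
quantum Evans--Searles and Gallavotti--Cohen fluctuation theorems. It states that
four entropic functionals, depending on time and on a real parameter $\alpha$,
grow with the same exponential rate $\bF(\alpha)$.

The main result of~\cite{SF}, Theorem~2.8, has two limitations. Its proof uses
complex translations of Liouvilleans, and the form factors are assumed to be
entire functions of the energy. This excludes reservoirs with a bounded band, such
as tight-binding leads. In addition, the admissible coupling shrinks as the
interval of values of $\alpha$ grows~\cite[Remark~2.9(2)]{SF}.

We show that the first limitation can be removed and that the second cannot.
Theorem~\ref{thm:main} replaces analyticity by integrability of the reservoir
correlations. It also dispenses with the orthogonality of the form factors and
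with the centering of the interaction. Theorem~\ref{thm:sharp} shows that a $1/t$
decay is not enough, and that the theorem of~\cite{SF} becomes false if one asks
for a threshold independent of the interval.

Our method comes from work on bosonic reservoirs. De~Roeck~\cite{DR} obtained the
two-time measurement rate function in the reference state, for linear couplings and
exponentially decaying correlations. De~Roeck and Kupiainen~\cite{DK1} proved
convergence of the reduced state for integrable correlations. We borrow
from~\cite{DK1,DK2} the decomposition of time into blocks of length
$\lambda^{-2}$ and the reduction to a scalar polymer gas. Two further difficulties
arise for fermions. Couplings of degree three or more require cancellations, as noted
in~\cite{DK1}; the standard tree--determinant bound~\cite{Le,AR} provides them.
More seriously, a Wick contraction between two odd couplings changes the sign of
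quantum jumps at all intermediate times, so that distant polymers are not
obviously independent. The treatment of these signs is the main new step in the
proof of Theorem~\ref{thm:main}.

Section~\ref{sec:model} contains the model and the results.
Sections~\ref{sec:dyson}--\ref{sec:polymer} develop the expansion. The two
theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:sharp}.

\section{The Spin--Fermion Model}\label{sec:model}

\subsection{Description of the model}

The small system has Hilbert space $\cK$ of dimension $N<\infty$, Hamiltonian
$H_\sS$, algebra $\cO_\sS=\cB(\cK)$ and reference state $\omega_\sS=\one/N$. For
$1\le j\le M$, let $h_j$ be a self-adjoint operator on a Hilbert space $\fh_j$.
The $j$-th reservoir is the CAR algebra $\cO_j$ over $\fh_j$, with fields
$\varphi_j(f)=(a_j(f)+a_j^*(f))/\sqrt2$, dynamics
$\tau_j^t(\varphi_j(f))=\varphi_j(\e^{\ii th_j}f)$, and quasi-free
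$(\tau_j,\beta_j)$-KMS state $\omega_j$, where $\beta_j>0$. We set
\[
\cO=\cO_\sS\otimes\cO_1\otimes\cdots\otimes\cO_M,\qquad
\omega=\omega_\sS\otimes\omega_1\otimes\cdots\otimes\omega_M,\qquad
\tau_\sR^t=\mathrm{Id}\otimes\tau_1^t\otimes\cdots\otimes\tau_M^t.
\]
The interaction is a finite sum
\[
V=\sum_{a\in\cA}Q_a\otimes R_a .
\]
Here $Q_a\in\cO_\sS$ and $R_a\in\cO_{j(a)}$ are self-adjoint. Each $R_a$ is an even
or an odd polynomial in the fields $\varphi_{j(a)}(f)$, $f\in\cF_{j(a)}$, where
$\cF_j\subset\fh_j$ is a finite set of form factors. The dynamics $\tau_\lambda$ is
the perturbation of $\tau_\sR$ by $H_\sS+\lambda V$, $\lambda\in\RR$, and
$\omega_t=\omega\circ\tau_\lambda^t$.

The PREF is formulated in~\cite{SF} under the following two conditions, which are
(SFM3)--(SFM4) and (SFM1) there. We shall assume the first and prove the second.

\begin{quote}\Reg{} Each $h_j$ has purely absolutely continuous spectrum, and
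$\cF_j\subset\Dom\e^{y|h_j|}$ for all $y>0$.\end{quote}

\begin{quote}\NESS{} The weak$^*$ limit $\omega_+=\lim_{t\to\infty}\omega_t$
exists, and its restriction $\omega_{+\sS}$ to $\cO_\sS$ is faithful.\end{quote}

\subsection{Entropic functionals and the PREF}

The modular group $\varsigma^\theta$ of $\omega$ acts trivially on $\cO_\sS$ and as
$\tau_j^{-\beta_j\theta}$ on $\cO_j$. By \Reg{}, $V$ is entire for this group. The
entropy production observable is
$\sigma=\lambda\,\partial_\theta\varsigma^\theta(V)|_{\theta=0}$. For
$\alpha\in\CC$, define $U_\alpha(t,s)\in\cO$ by
\[
\ii\partial_tU_\alpha(t,s)
=\big(H_\sS+\lambda\,\varsigma^{-\ii\alpha}\circ\tau_\sR^t(V)\big)U_\alpha(t,s),
\qquad U_\alpha(s,s)=\one .
\]
Then $\tau_\lambda^t(A)=U_0(t,0)^*\tau_\sR^t(A)U_0(t,0)$. Hence
$\omega_{-t}=\omega(U_0(t,0)\,\cdot\,U_0(t,0)^*)$, and the Connes cocycle is
$[D\omega_{-t}:D\omega]_\alpha=U_0(t,0)^{-1}U_\alpha(t,0)$. For a state $\nu$, the
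functionals of quantum phase space contraction (QPSC) and of entropic ancilla state
tomography (EAST) are
\begin{equation}\label{eq:functionals}
\begin{split}
\fF^\qpsc_{\nu,t}(\alpha)&=\nu\big([D\omega_{-t}:D\omega]_\alpha\big)
=\nu\big(U_0(t,0)^{-1}U_\alpha(t,0)\big),\\
\fF^\anc_{\nu,t}(\alpha)&=\nu\big([D\omega_{-t}:D\omega]_{\bar\alpha/2}^*
[D\omega_{-t}:D\omega]_{\alpha/2}\big)
=\nu\big(U_{-\alpha/2}(t,0)^{-1}U_{\alpha/2}(t,0)\big).
\end{split}
\end{equation}
The third functional is $\fF^\ttm_{\nu,t}(\alpha)=\int\e^{-\alpha s}\dd Q^\ttm_{\nu,t}(s)$,
where $Q^\ttm_{\nu,t}$ is the law of the two-time measurement entropy production
(2TMEP) of~\cite{B1}. We need only the following facts about it;
see~\cite[Theorems~1.4 and~1.6]{B1}, \cite[Theorem~2.1]{B2} and~\cite[Section~2]{SF}.
The three functionals coincide for $\nu=\omega$, and
\begin{equation}\label{eq:known}
\fF^\ttm_{\omega,t}(0)=\fF^\ttm_{\omega,t}(1)=1,\qquad
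\partial_\alpha\fF^\ttm_{\omega,t}(0)=-\int_0^t\omega_s(\sigma)\dd s .
\end{equation}
Under \Reg{}, if the restriction $\nu_\sS$ of $\nu$ to $\cO_\sS$ is faithful, then
\begin{equation}\label{eq:rigid}
N\min\spec(\nu_\sS)\le\frac{\dd Q^\ttm_{\nu,t}}{\dd Q^\ttm_{\omega,t}}\le N .
\end{equation}
If $(\cO,\tau_\lambda,\omega)$ is time-reversal invariant (TRI), then
$\fF^\ttm_{\omega,t}(\alpha)=\fF^\ttm_{\omega,t}(1-\alpha)$.

\begin{definition}[\cite{B2,SF}]
Suppose that \Reg{} and \NESS{} hold. The PREF holds on an open interval
containing $0$ if the four functions
\[
\tfrac1t\log\fF^\ttm_{\omega,t},\qquad\tfrac1t\log\fF^\ttm_{\omega_+,t},\qquad
\tfrac1t\log\fF^\anc_{\omega_+,t},\qquad\tfrac1t\log\fF^\qpsc_{\omega_+,t}
\]
converge on it, as $t\to\infty$, to one differentiable function $\bF$. Here $\log$ is
the principal branch.
\end{definition}

By the G\"artner--Ellis theorem, the first two limits yield the local large deviation
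principles called the Evans--Searles and Gallavotti--Cohen theorems.

\subsection{Main results}

For $f,f'\in\cF_j$, the function
$C_{ff'}(z)=\omega_j\big(\varphi_j(f)\tau_j^z(\varphi_j(f'))\big)$ is entire and
bounded on horizontal strips, by \Reg{}. Our decay assumption is

\begin{quote}\Int{} $\int_\RR|C_{ff'}(t+\ii y)|\,\dd t<\infty$ for all $j$, all
$f,f'\in\cF_j$ and all $y\in\RR$.\end{quote}

Put $\bar R_a=R_a-\omega(R_a)$ and $c_{ab}(t)=\omega(\bar R_a\tau_\sR^t(\bar R_b))$.
By Wick's theorem and \Int{}, $c_{ab}$ is integrable. Let
\[
\hat c_{ab}(u)=\int_\RR\e^{-\ii ut}c_{ab}(t)\dd t,\quad
Q_a(u)=\sum_{E-E'=u}\one_{E'}(H_\sS)Q_a\one_E(H_\sS),\quad
\cA_u=\{a\mid Q_a(u)\ne0\}.
\]
The Fermi golden rule assumption is

\begin{quote}\FGR{} (a) For each $u$ with $\cA_u\neq\emptyset$, the matrix
$\hat c(u)=[\hat c_{ab}(u)]_{a,b\in\cA_u}$ is positive definite.

(b) $\{Q_a\mid a\in\cA\}'\cap\{H_\sS\}'=\CC\one$.\end{quote}

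We call the $j$-th reservoir \emph{effective} if (b) already holds for the $Q_a$ with
$j(a)=j$.

\begin{theorem}\label{thm:main}
Assume \Reg{}, \Int{} and \FGR{}.
\ben
\item \NESS{} holds for all sufficiently small $\lambda\ne0$.
\item Given $\vartheta>0$, there is $\Lambda>0$ such that, for $0<|\lambda|<\Lambda$,
the PREF holds on $]-\vartheta,1+\vartheta[$ with a real-analytic $\bF$. As
$\lambda\to0$, $\lambda^{-2}\bF$ converges uniformly to the eigenvalue $\bF_2$ of
Proposition~\ref{prop:spec}.
\item $\bF$ vanishes identically if $\omega_+(\sigma)=0$, and is strictly convex
otherwise. The first case occurs if $\beta_1=\cdots=\beta_M$. The second occurs, for
$\Lambda$ small enough, if $H_\sS\notin\CC\one$ and two effective reservoirs have
different temperatures.
\item For TRI systems, $\bF(\alpha)=\bF(1-\alpha)$.
\een
\end{theorem}

We call a model \emph{analytic} if it satisfies the hypotheses (SFM0) and
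(SFM5)--(SFM7) of~\cite[Theorem~2.8]{SF}. These are the following.
\begin{itemize}
\item The $R_a$ are monomials, and $\langle f,\e^{\ii th_j}f'\rangle=0$ for all $t$ and
any two distinct factors $\varphi_j(f)$, $\varphi_j(f')$ occurring in them.
\item $h_j$ is multiplication by $s$ on $L^2(\RR_+,\dd s)\otimes\fH$, where $\fH$ is a
Hilbert space with a conjugation.
\item The extension $\tilde f$ of each form factor to $\RR$ by
$\tilde f(-s)=\overline{f(s)}$ is entire, and
$\sup_{|y|<r}\int\e^{r|s|}\|\tilde f(s+\ii y)\|^2\dd s<\infty$ for all $r>0$.
\item $\hat c_{aa}>0$ on $\spec(H_\sS)-\spec(H_\sS)$, and every reservoir is effective.
\end{itemize}
In such a model the off-diagonal correlations vanish, and
\begin{equation}\label{eq:Cff}
C_{ff}(z)=\frac12\int_\RR\frac{\|\tilde f(u)\|^2}{1+\e^{-\beta_ju}}\,\e^{\ii zu}\,\dd u .
\end{equation}
A shift of the contour shows that $C_{ff}$ decays exponentially on horizontal lines.
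Analytic models thus satisfy the assumptions of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}\leavevmode
\ben
\item There is a model satisfying \Reg{} and \FGR{}, with
$C_{ff'}(t+\ii y)=O(1/|t|)$ for every $y$, in which $\omega_t$ has no limit for any
$\lambda\ne0$. (Here $\hat c$ is an improper integral.)
\item For any sequence $\epsilon_n>0$ there are an analytic model and couplings
$\lambda_n\in\,]0,\epsilon_n[$ with the following property. For all large integers $n$,
at $\lambda=\lambda_n$, \NESS{} holds and
\[
\limsup_{t\to\infty}\frac1t\log\big|\fF^\qpsc_{\omega_+,t}(n)\big|
<\lim_{t\to\infty}\frac1t\log\fF^\ttm_{\omega,t}(n).
\]
\een
\end{theorem}

By Part~(2), the best threshold $\Lambda$ in Theorem~\ref{thm:main}(2), and
in~\cite[Theorem~2.8]{SF}, can tend to zero arbitrarily fast as $\vartheta\to\infty$.

\begin{remark}\leavevmode
\ben
\item Given \Reg{}, Assumption \Int{} follows from Davies' real-time condition
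$\int|t|^\epsilon|C_{ff'}(t)|\dd t<\infty$, for any $\epsilon>0$. Indeed, let
$0<\theta<1$. Subharmonicity of $\log|C_{ff'}|$ between $\Im z=0$ and $\Im z=y/\theta$,
and Jensen's inequality, give
$|C_{ff'}(t+\ii y)|\le C\,(k*|C_{ff'}|)(t)^{1-\theta}$ with an exponentially decaying
probability density $k$. By H\"older's inequality this is integrable once
$\epsilon(1-\theta)>\theta$.
\item The condition $H_\sS\notin\CC\one$ in Theorem~\ref{thm:main}(3) is not stated
in~\cite{SF}. Some such condition is needed, as the case $N=1$ shows. For scalar
$H_\sS$ one has $\bF_2=0$, and we do not decide which alternative holds at unequal
temperatures.
\item Theorem~\ref{thm:sharp}(2) concerns the QPSC part of the PREF. We make no claim
about the other three functionals on the whole real line.
\een
\end{remark}

\noindent{\bf Example: tight-binding leads.} Let $h_j$ be the adjacency matrix on
$\ell^2(\NN)$ and $f_j$ the basis vector at the end point. Take $H_\sS=\sigma_z/2$ and
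$V=\sum_j\sigma_x\otimes\varphi_j(f_j)$. The spectral density of $f_j$ is
$\sqrt{4-u^2}/2\pi$ on $[-2,2]$. The correlations are therefore $O(|t|^{-3/2})$, the
frequencies $\pm1$ lie in the band, and Theorem~\ref{thm:main} applies.

\section{Dyson expansion approach to the PREF}\label{sec:dyson}

In Sections~\ref{sec:dyson}--\ref{sec:proof} we assume \Reg{}, \Int{} and \FGR{}. Since
$\omega_T=\omega(U_0(0,-T)^{-1}\,\cdot\,U_0(0,-T))$, we study, for $T,t\ge0$,
\begin{equation}\label{eq:Z}
Z_{T,t}=\omega\big(U_0(0,-T)^{-1}U_{\alpha_-}(t,0)^{-1}U_{\alpha_+}(t,0)U_0(0,-T)\big),
\qquad\alpha=\alpha_+-\alpha_- .
\end{equation}
By~\eqref{eq:functionals}, this is $\fF^\qpsc_{\omega_T,t}(\alpha)$ for $\alpha_-=0$, and
$\fF^\anc_{\omega_T,t}(\alpha)$ for $\alpha_-=-\alpha/2$. The numbers $\alpha_\pm$ stay
in a fixed bounded subset of $\CC$, and $\lambda$ is small. Constants $C$ do not depend
on $\lambda,T,t,\alpha_\pm$, nor on the parameter $\xi$ introduced below.

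\subsection{Diagrams}\label{ssec:diagrams}

Let $H_\lambda=H_\sS+\lambda\sum_a\omega(R_a)Q_a$ and $\sL_\lambda=[H_\lambda,\cdot\,]$.
We expand~\eqref{eq:Z} in powers of $\lambda\sum_aQ_a\otimes\bar R_a$.

A \emph{vertex} is a triple $x=(s,\pm,a)$ with $s=s_x\in[-T,t]$. The sign $-$ refers to
the two inverse propagators in~\eqref{eq:Z}, and $+$ to the other two. The vertex carries
the operator $R_x=\tau_{j(a)}^{z_x}(\bar R_a)$, where
$z_x=s+\ii\beta_{j(a)}\alpha_\pm$ for $s>0$, and $z_x=s$ otherwise. The $R_x$ appear in
\emph{contour order}: first the $-$ vertices by increasing time, then the $+$ vertices by
decreasing time. In \emph{time order}, all vertices are listed by decreasing time.

Let $G=\ZZ_2^M$, with its dot product. The \emph{charge} $p_x=p_a\in G$ is the $j(a)$-th
basis vector if $R_a$ is odd, and $0$ if $R_a$ is even. The sign of a reordering of
vertices is the product of $(-1)^{p_x\cdot p_{x'}}$ over the pairs which it inverts. A
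string of total charge zero is called neutral. Moving it produces no sign.

A \emph{cluster} is a neutral finite set $B$ of vertices. Consider the Wick expansion of
$\omega(\prod_{x\in B}R_x)$, in contour order. A contraction, or \emph{line}, from $x$ to a
vertex $x'$ on its right has a value $C_{ff'}(z_{x'}-z_x)$. Let $m(B)$ be the sum of the
terms whose lines connect $B$. By centering, $m(B)=0$ if $|B|=1$.

A \emph{diagram} $\cD$ is a finite set of disjoint clusters. We write $\sgn(\cD)$ for the
sign of the reordering which takes its vertices from time order to a concatenation of its
clusters, each in contour order. Integrals over clusters and diagrams run over
unordered configurations and include the sums over labels.

To keep track of signs we enlarge $\cO_\sS$ to $\VV=\bigoplus_{\eta\in G}\cO_\sS$, with the
Hilbert--Schmidt norm. We write $[\rho]_\eta$ for $\rho$ placed in the sector $\eta$.
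Operators on $\cO_\sS$ act on $\VV$ sector by sector. Define
\begin{equation}\label{eq:Qx}
\sQ_{(s,+,a)}[\rho]_\eta=[-\ii Q_a\rho]_{\eta+p_a},\qquad
\sQ_{(s,-,a)}[\rho]_\eta=(-1)^{p_a\cdot(\eta+p_a)}[\ii\rho Q_a]_{\eta+p_a}.
\end{equation}
For a diagram in $[s,s']$ with vertices $x_1,\dots,x_n$ at times $s_1<\dots<s_n$, put
\[
\sW(\cD)=\sgn(\cD)\prod_{B\in\cD}m(B)\;\lambda^n\,
\e^{-\ii(s'-s_n)\sL_\lambda}\sQ_{x_n}\e^{-\ii(s_n-s_{n-1})\sL_\lambda}\cdots
\sQ_{x_1}\e^{-\ii(s_1-s)\sL_\lambda}.
\]

\begin{lemma}\label{lem:dyson}
$Z_{T,t}=\int\tr\big(\sW(\cD)[\omega_\sS]_0\big)\dd\cD$, the integral being over the
diagrams in $[-T,t]$.
\end{lemma}

\begin{proof}
Insert the Dyson series in~\eqref{eq:Z} and group the Wick pairings according to their
connected components. This gives the stated formula without the sign in~\eqref{eq:Qx},
and with $\sgn(\cD)$ computed from contour order instead of time order. A pair of vertices
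is inverted between these two orders exactly when its earlier member is a $-$ vertex. Each
$-$ vertex $x$ thus contributes $(-1)^{p_x\cdot p}$, where $p$ is the total charge of the
later vertices. By neutrality $p=\eta+p_x$, where $\eta$ is the total charge of the earlier
ones. This is the sign in~\eqref{eq:Qx}. Absolute convergence follows
from~\eqref{eq:mu} below.
\end{proof}

\subsection{Tree bounds}\label{ssec:tree}

Let $y_0$ be an upper bound for all $|\beta_j\alpha_\pm|$, and set
\[
c(t)=\max_{f,f',\pm}\ \sup_{|z|\le2y_0}|C_{ff'}(\pm t+z)| .
\]
By the three lines theorem, the integrals in \Int{} are locally bounded in $y$. The mean
value property then gives $c\in L^1(\RR)$. We can therefore fix a concave, increasing and
unbounded function $g$ on $\RR_+$ such that
\[
0\le g(t)\le t,\qquad\int_\RR c(t)\,\e^{g(|t|)}\dd t<\infty .
\]
Such a function is subadditive. The next bound is of the type used in~\cite{Le,AR}.

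\begin{lemma}\label{lem:tree}
$|m(B)|\le C^{|B|}\sum_\cT\prod_{\{x,x'\}\in\cT}c(s_x-s_{x'})$, where $\cT$ runs over the
trees with vertex set $B$.
\end{lemma}

\begin{proof}
We may assume that the $R_x$ are monomials, of degree at most $d$. Multiply each line between
$x\ne x'$ in the full Wick expansion by a variable $w_{xx'}$, and call the resulting polynomial
$\Phi(w)$. The forest formula~\cite{BK,AR} expresses its connected part as
\[
m(B)=\sum_\cT\int_{[0,1]^\cT}\Big(\prod_{l\in\cT}\partial_{w_l}\Big)\Phi\,(w^{\cT,v})\,\dd v .
\]
Here $w^{\cT,v}_{xx'}$ is the minimum of $v_l$ along the path from $x$ to $x'$ in $\cT$. With
ones on the diagonal, this matrix is positive semi-definite. It is thus the Gram matrix of
unit vectors $e_x$.

The derivatives select one line for each edge of $\cT$, in at most $(d!)^{|B|}$ ways, and each
selected line is bounded by $c$. In the Araki--Wyss representation $\omega_j$ is a Fock vacuum.
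Each field in $R_x$ has the form $a(\phi)+a^*(\phi')$, with $\|\phi\|+\|\phi'\|\le C$ by \Reg{}.
Up to a sign, the sum over the pairings of the remaining fields is the vacuum expectation of
the product of the operators $a(\phi\otimes e_x)+a^*(\phi'\otimes e_x)$. It is bounded by the
product of their norms.
\end{proof}

Let $q=\max_a\|Q_a\|$, and let $d_B$ be the length of the time interval spanned by $B$. We
measure sets of clusters with
\[
\dd\mu(B)=(q|\lambda|)^{|B|}\,|m(B)|\,\e^{g(d_B)}\,\dd B .
\]
There are $n^{n-2}\le\e^nn!$ trees on $n$ vertices. Hence, for any interval $I$,
\begin{equation}\label{eq:mu}
\mu\big(|B|=n,\ B\text{ meets }I\big)\le(C|\lambda|)^n|I|,\qquad
\mu(B\text{ meets }I)\le C\lambda^2|I| ,
\end{equation}
where ``meets'' means ``has a vertex in''. Moreover, for fixed $\xi$ and $D$,
\begin{equation}\label{eq:nonlocal}
\lim_{\lambda\to0}\ \sup_{|I|\le2\xi\lambda^{-2}}\
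\int_{B\text{ meets }I\text{ and }\RR\setminus I}D^{|B|}\,\dd\mu(B)=0 .
\end{equation}
Indeed, put $\Delta=|\lambda|^{-1/2}$. Clusters with $|B|\ge3$ contribute $O(\lambda)$. Pairs with
$d_B>\Delta$ contribute $O(\int_{|t|>\Delta}c\,\e^g)$. The other pairs lie within $\Delta$ of an
end point of $I$, and contribute $O(\lambda^2\Delta)$.

\subsection{Parity symmetries}\label{ssec:parity}

Let $G_0$ be the set of $\zeta\in G$ for which some unitary $P_\zeta\in\cO_\sS$ satisfies
\begin{equation}\label{eq:P}
P_\zeta H_\sS=H_\sS P_\zeta,\qquad
P_\zeta Q_a=(-1)^{\zeta\cdot p_a}Q_aP_\zeta\quad(a\in\cA).
\end{equation}
It is a subgroup of $G$. By \FGR(b), $P_\zeta$ is unique up to a phase, which we fix, taking
$P_0=\one$. Since $\omega(R_a)=0$ for odd $R_a$, $P_\zeta$ commutes with $H_\lambda$. For
$\zeta\in G_0$ define unitaries on $\VV$ by
\[
S_\zeta[\rho]_\eta=[\rho P_\zeta]_{\eta+\zeta},\qquad
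S'_\zeta[\rho]_\eta=(-1)^{\zeta\cdot\eta}[P_\zeta\rho]_{\eta+\zeta}.
\]
They satisfy $S'_\zeta S_{\zeta'}=(-1)^{\zeta\cdot\zeta'}S_{\zeta'}S'_\zeta$, and they preserve
the subspace $\VV_0$ spanned by the vectors $[P_\zeta]_\zeta$, $\zeta\in G_0$.

We call a linear map between the spaces $\VV$, $\VV_0$ \emph{covariant} if it commutes with all
$S_\zeta$ and $S'_\zeta$. We say that it has charge $p$ if it shifts the sectors by $p$.
By~\eqref{eq:Qx} and~\eqref{eq:P}, $\sL_\lambda$ and all $\sQ_x$ are covariant. If
$\rho,X\in\cO_\sS$ commute with all $P_\zeta$, we define $\iota_\rho:\VV_0\to\VV$ and
$\pi_X:\VV\to\VV_0$ by
\[
\iota_\rho[P_\zeta]_\zeta=[\rho P_\zeta]_\zeta,\qquad
\pi_X[\rho']_\eta=\begin{cases}\tr(P_\eta^*X\rho')\,[P_\eta]_\eta&\text{if }\eta\in G_0,\\
0&\text{otherwise.}\end{cases}
\]
Both are covariant, $\pi_X$ being left multiplication by $NX$ followed by the orthogonal
projection onto $\VV_0$. Moreover $\pi_X\iota_\rho=\tr(X\rho)$.

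\begin{lemma}\label{lem:graded}
Let $\sB,\sB'$ be covariant operators on $\VV_0$, with charges $\zeta,\zeta'$. Then
$\sB\sB'=(-1)^{\zeta\cdot\zeta'}\sB'\sB$. If $\zeta=0$, then $\sB$ is a scalar.
\end{lemma}

\begin{proof}
We may assume $\zeta,\zeta'\in G_0$, since otherwise one of the operators is zero. A covariant
operator on $\VV_0$ is determined by its value on $v=[\one]_0$. The sectors of $\VV_0$ are
one-dimensional, so $\sB v=bS'_\zeta v$ and $\sB'v=b'S_{\zeta'}v$ with $b,b'\in\CC$. This gives the
second claim. The first follows from $\sB\sB'v=bb'S_{\zeta'}S'_\zeta v$ and
$\sB'\sB v=bb'S'_\zeta S_{\zeta'}v$.
\end{proof}

\section{Twisted Davies generators: spectra and dynamics}\label{sec:davies}

\subsection{Construction}

By Rellich's theorem, $H_\lambda=\sum_iE_i(\lambda)\mathsf P_i(\lambda)$ with distinct analytic
functions $E_i$ and analytic orthogonal projections $\mathsf P_i$. Let
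$H^{(k)}=\sum_iE_i^{(k)}(0)\mathsf P_i(0)/k!$ and $\sL^{(k)}=[H^{(k)},\cdot\,]$. The $H^{(k)}$
commute with each other and with the $P_\zeta$. One has $H^{(0)}=H_\sS$ and
\begin{equation}\label{eq:rellich}
\e^{\ii sH_\lambda}=\e^{\ii s(H^{(0)}+\lambda H^{(1)}+\lambda^2H^{(2)})}
+O(|\lambda|+|\lambda^3s|).
\end{equation}
For a centered interaction, $H^{(1)}=H^{(2)}=0$.

Decompose $Q_a(u)=\sum_{u'}Q_a(u,u')$, where $\sL^{(1)}Q_a(u,u')=-u'Q_a(u,u')$. The
\emph{jump operators} are
\[
J=\sum_{b\in\cA_u}[\hat c(u)^{1/2}]_{ab}\,Q_b(u,u'),
\]
indexed by $u$, $u'$ and $a\in\cA_u$. We attach to $J$ the reservoir $j(a)$, the charge
$p_J=p_a$ and the entropy $s_J=\beta_{j(a)}u$. Note that $[H_\sS,J]=-uJ$. The matrix $\hat c(u)$
is block diagonal with respect to $(j(a),p_a)$. By \FGR(a), the $J$ with given reservoir and charge
therefore span the same space as the corresponding $Q_a(u,u')$. This space is closed under adjoints.

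The commutant $\cC$ of the jump operators is trivial. Indeed, $\cC$ is a $*$-subalgebra of
$\{Q_a\}'$ on which $[H_\sS,\cdot\,]$ acts as a derivation, hence as $[h,\cdot\,]$ for some
$h\in\cC$. Since $[H_\sS,h]=0$, $h$ is a scalar by \FGR(b). Thus $\cC$ commutes with $H_\sS$, and
$\cC=\CC\one$. The same holds for the jump operators of one effective reservoir.

Set
\[
\sA=\ii H^{(2)}+\sum_{u,u',a,b}Q_a(u,u')^*Q_b(u,u')\int_0^\infty\e^{\ii ur}c_{ab}(-r)\dd r ,
\]
so that $\sA+\sA^*=\sum_JJ^*J$. We define $K_\alpha=\bigoplus_\eta K_\alpha^\eta$ on $\VV$ by
\begin{equation}\label{eq:K}
K_\alpha^\eta\rho=-\sA\rho-\rho\sA^*+\sum_J(-1)^{\eta\cdot p_J}\e^{-\alpha s_J}J\rho J^* .
\end{equation}
For a centered interaction, $K_\alpha^0$ is the deformed Davies generator of~\cite{JPW} in the
Schr\"odinger picture. The other sectors describe the evolution between the ends of long Wick lines.

\subsection{Spectral analysis}

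\begin{proposition}\label{prop:spec}
For $\alpha\in\RR$, $K_\alpha$ has a real semisimple eigenvalue $\bF_2(\alpha)$, and its other
eigenvalues have smaller real part. The spectral projection of $\bF_2(\alpha)$ is
\[
\Pi_\alpha=\iota_{\rho_\alpha}\pi_{X_\alpha},\qquad\tr\rho_\alpha=\tr(X_\alpha\rho_\alpha)=1,
\]
where $\rho_\alpha$ and $X_\alpha$ are positive definite and commute with $H^{(0)}$, $H^{(1)}$ and all
$P_\zeta$. Moreover, $\bF_2(0)=0$ and $X_0=\one$.
\end{proposition}

\begin{proof}
The operator $K^0_\alpha$ generates a positive semigroup. By the Perron--Frobenius theorem, its
spectral bound $\bF_2$ is an eigenvalue with right and left eigenvectors $\rho,X\ge0$, duality being
given by $\tr(X\rho)$. If $X\psi=0$, the eigenvalue equation gives
$\sum_J\e^{-\alpha s_J}\|X^{1/2}J\psi\|^2=0$. The kernel of $X$ is thus invariant under all $J$, and
so is trivial. Likewise $\rho>0$.

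We now adapt the dissipation argument of~\cite{Fr} to the twisted sectors. Put
\[
\tilde J=\e^{-\alpha s_J/2}X^{1/2}JX^{-1/2},\qquad
\tilde\sA=X^{1/2}\sA X^{-1/2}+\bF_2/2,\qquad\tilde\rho=X^{1/2}\rho X^{1/2}.
\]
The dual of $K_\alpha^\eta-\bF_2$ is similar to
$\tilde K^\eta(Y)=-\tilde\sA^*Y-Y\tilde\sA+\sum_J(-1)^{\eta\cdot p_J}\tilde J^*Y\tilde J$. We have
$\tilde K^0(\one)=0$ and $\tr(\tilde\rho\tilde K^0(\,\cdot\,))=0$. The first relation gives
\[
\tilde K^0(Y^*Y)-Y^*\tilde K^\eta(Y)-\tilde K^\eta(Y)^*Y
=\sum_J\big|Y\tilde J-(-1)^{\eta\cdot p_J}\tilde JY\big|^2 .
\]
Suppose that $\tilde K^\eta(Y)=zY$ with $Y\ne0$ and $\Re z\ge0$. Taking the trace against
$\tilde\rho$, we see that all terms on the right vanish. Thus $P=X^{-1/2}YX^{1/2}$ satisfies
$PJ=(-1)^{\eta\cdot p_J}JP$ for all $J$, and so does $P^*$. Then $P^*P$ is a scalar, and we may take
$P$ unitary. The operator $P^*H_\sS P-H_\sS$ is traceless and commutes with all $J$, so it vanishes.
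Finally, $Q_a$ is a linear combination of jump operators of charge $p_a$. Hence $P$
satisfies~\eqref{eq:P}, and $\eta\in G_0$.

If $\eta=0$, then $P$ and $Y$ are scalars and $z=0$. As $\tr(X\rho)>0$, $\bF_2$ is an algebraically
simple eigenvalue of $K_\alpha^0$. Now $K^0_\alpha$ commutes with conjugation by
$\e^{\ii sH^{(0)}}$, $\e^{\ii sH^{(1)}}$ and $P_\zeta$. By simplicity, these conjugations fix $\rho$ and
$X$. Since $K_\alpha$ commutes with $S_\zeta$, the sectors $\zeta\in G_0$ are copies of the sector $0$,
and the formula for $\Pi_\alpha$ follows. The last claim holds because $\tr\circ K_0^0=0$.
\end{proof}

Fix $\vartheta>0$. By analytic perturbation theory, $\bF_2$, $\rho_\alpha$ and $X_\alpha$ extend
analytically to a compact complex neighbourhood $\cU$ of $[-\vartheta,1+\vartheta]$. If $\cU$ is thin
enough, the normalizations, the commutation relations and the gap persist. Thus
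\begin{equation}\label{eq:gap}
\lim_{\xi\to\infty}\ \sup_{\alpha\in\cU}\big\|\e^{\xi(K_\alpha-\bF_2(\alpha))}-\Pi_\alpha\big\|=0,
\qquad\sL^{(0)}\Pi_\alpha=\sL^{(1)}\Pi_\alpha=0 .
\end{equation}

\subsection{The van Hove limit}

Let $\sW_\alpha(l)=\int\sW(\cD)\dd\cD$, integrated over the diagrams in an interval of positive times
of length $l$. This operator on $\VV$ depends only on $l$ and $\alpha$. An interval of negative times
gives $\sW_0(l)$. We need the following variant of Davies' theorem~\cite{Da}.

\begin{lemma}\label{lem:davies}
For fixed $\xi$, as $\lambda\to0$, uniformly in $\alpha\in\cU$ and $l\le2\xi\lambda^{-2}$,
\[
\sW_\alpha(l)=\e^{-\ii l(\sL^{(0)}+\lambda\sL^{(1)})}\,\e^{\lambda^2lK_\alpha}+o(1).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:mu}, the diagrams containing a cluster from a set $\mathcal N$ contribute at most
$\mu(\mathcal N)\e^{C\xi}$. As in the proof of~\eqref{eq:nonlocal}, we may thus keep only diagrams
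made of pairs with $d_B\le\Delta=|\lambda|^{-1/2}$. Those in which two pairs start within $\Delta$ of
each other, or a pair starts within $\Delta$ of the final time, contribute $O(\lambda^2\Delta)$.

In the other diagrams the pairs do not overlap in time, so $\sgn(\cD)$ is the product of their signs.
Integrate over the later time of each pair. We obtain the Dyson series of
$\e^{l(-\ii\sL_\lambda+\lambda^2\sM_\lambda)}$, up to excluded starting times which again contribute
$O(\lambda^2\Delta)$. Here
\[
\sM_\lambda=\sum\int_0^\Delta\sgn(\{B\})\,m(B)\,
\e^{\ii r\sL_\lambda}\sQ_{x'}\e^{-\ii r\sL_\lambda}\sQ_x\,\dd r,
\]
the sum being over the labels of $B=\{x,x'\}$, with $s_{x'}-s_x=r$. By dominated convergence,
$\sM_\lambda$ has a limit $\sM$.

Replace $\sM_\lambda$ by $\sM$ in the Dyson series and use~\eqref{eq:rellich}. In the time
$\lambda^2s$, the component of $\sM$ with frequencies $(u,u')\ne(0,0)$ for $(\sL^{(0)},\sL^{(1)})$
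oscillates at the diverging frequency $(u+\lambda u')/\lambda^2$. An integration by parts removes it.
This gives the claim with $K_\alpha$ replaced by $-\ii\sL^{(2)}+\sM^\natural$, where $\sM^\natural$
is the component of frequency zero.

It remains to identify this operator. In the sector $0$, the signs in~\eqref{eq:Qx} cancel
$\sgn(\{B\})$, as in Lemma~\ref{lem:dyson}. In the sector $\eta$, each $-$ vertex gives an extra factor
$(-1)^{\eta\cdot p_x}$. The $++$ and $--$ pairs, together with $-\ii\sL^{(2)}$, therefore give
$-\sA\rho-\rho\sA^*$. The mixed pairs give
\[
\sum_{u,u',a,b}(-1)^{\eta\cdot p_a}Q_b(u,u')\,\rho\,Q_a(u,u')^*
\int_\RR\e^{-\ii ur}c_{ab}(r+\ii\alpha\beta_{j(a)})\dd r .
\]
The integral equals $\e^{-\alpha\beta_{j(a)}u}\hat c_{ab}(u)$, and we recover~\eqref{eq:K}.
\end{proof}

\section{The polymer expansion}\label{sec:polymer}

\subsection{Factorization}

Let $\alpha\in\cU$, $\xi\ge1$, $\ell=\xi\lambda^{-2}\ge1$, and $T,t\in\{0\}\cup[\ell,\infty[$. We cut
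$[-T,t]$ into consecutive \emph{blocks} $I_k$, $k\in\cI=\{-n',\dots,n\}$. The central block is
$I_0=\{0\}$. The others have length $\ell$, except the outermost one on each side, whose length is in
$[\ell,2\ell[$. To each block with $k>0$ we assign the normalizing factor
$\e^{-\lambda^2|I_k|\bF_2(\alpha)}$. Let $\sT_k$ be the normalized integral of $\sW$ over the diagrams
in $I_k$. For now $\sT_0=\one$; the central block will be used in Sections~\ref{ssec:ness}
and~\ref{ssec:stage}.

For $k\in\cI\setminus\{0\}$, let $(\iota^{(k)},\pi^{(k)})$ be $(\iota_{\rho_\alpha},\pi_{X_\alpha})$ if
$k>0$, and $(\iota_{\rho_0},\pi_{\one})$ if $k<0$. At the two ends, set
$\iota^{(-n'-1)}=\iota_{\omega_\sS}$ and $\pi^{(n+1)}=\pi_\one$. By~\eqref{eq:gap} and
Lemma~\ref{lem:davies},
\begin{equation}\label{eq:eps}
\varepsilon=\sup_{\alpha,T,t}\ \max_{k\ne0}\big\|\sT_k-\iota^{(k)}\pi^{(k)}\big\|
\quad\text{satisfies}\quad\lim_{\xi\to\infty}\limsup_{\lambda\to0}\varepsilon=0 .
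\end{equation}

Call a cluster \emph{nonlocal} if it meets more than one block. Suppose that no nonlocal cluster of a
diagram meets $I_k$. Then the vertices in $I_k$ form a neutral string in time order, their sign factors
out of $\sgn(\cD)$, and integrating them gives $\sT_k$. For such $k\ne0$ we split
\[
\sT_k=\iota^{(k)}\pi^{(k)}+\big(\sT_k-\iota^{(k)}\pi^{(k)}\big),
\]
and call the block \emph{quiet} or \emph{marked} according to the term chosen. All blocks which are not
quiet, including the central one, are called \emph{excited}.

A \emph{link} is either $\{k\}$ for a marked block, or the set of indices of the blocks met by a nonlocal
cluster. Join two excited indices if they are adjacent or belong to a common link. The connected
components are the \emph{polymers}. Two subsets of $\ZZ$ are \emph{compatible} if their distance is at
least $2$.

\begin{lemma}\label{lem:factor}
There are scalar weights $w(Y)$, $\emptyset\ne Y\subset\cI$, such that
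\[
\e^{-\lambda^2t\bF_2(\alpha)}Z_{T,t}=\sum_{\{Y_i\}}\prod_iw(Y_i),
\]
the sum being over the families of pairwise compatible sets whose union contains $0$. One has
$w(\{0\})=\pi^{(1)}\sT_0\iota^{(-1)}$.
\end{lemma}

\begin{proof}
Fix the quiet and marked blocks, and the clusters not yet integrated. A \emph{run} is a maximal interval
$R=\{k,\dots,k'\}$ of excited indices. Let $\sB_R$ be the time ordered product of the operators in these
blocks, with $\pi^{(k'+1)}$ on its left and $\iota^{(k-1)}$ on its right. It is a covariant operator on
$\VV_0$, whose charge is that of the vertices in $R$. The remaining factors $\pi^{(k+1)}\iota^{(k)}$
equal $1$, by the normalizations in Proposition~\ref{prop:spec}. The contribution of the configuration is
therefore $\sgn(\cD)\prod m(B)$ times the time ordered product of the $\sB_R$. By
Lemma~\ref{lem:graded}, the latter is a scalar.

Different polymers may interlace. Reorder the runs so that those of each polymer become consecutive,
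keeping their relative order. Exchanging two runs of charges $\zeta,\zeta'$ multiplies the product of the
$\sB_R$ by $(-1)^{\zeta\cdot\zeta'}$, by Lemma~\ref{lem:graded}. The same exchange in the list of vertices
multiplies $\sgn(\cD)$ by the same factor. These two signs cancel.

The vertices of a polymer form a union of clusters, and so are neutral. After the reordering, the sign
is thus a product over the polymers. By Lemma~\ref{lem:graded}, the $\sB_R$ of each polymer multiply to a
scalar. The contribution therefore factorizes. We let $w(Y)$ be the integral of the factor belonging to
$Y$ over all configurations which make $Y$ a polymer.
\end{proof}

By construction, $w(Y)$ depends only on the blocks of $Y$ and on the adjacent maps $\iota^{(k)}$,
$\pi^{(k)}$. For $Y\subset\{2,\dots,n-1\}$ it is invariant under translations, independent of $T$ and $t$,
and a function of $\alpha$ rather than of $\alpha_\pm$. We call these the \emph{bulk} weights, and extend
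them to all finite $Y\subset\ZZ$ by translation.

\subsection{Convergence}

Put $\|Y\|=2|Y|+g(1+\diam Y)$. If $\dist(Y,Y')\le1$, then $\|Y\cup Y'\|\le\|Y\|+\|Y'\|$.

\begin{lemma}\label{lem:bound}
Let $\delta>0$. If $\xi$ is large enough, and then $|\lambda|$ is small enough, one has, uniformly in
$T,t,\alpha_\pm$,
\[
\sup_k\sum_{Y\ni k,\;Y\not\ni0}|w(Y)|\e^{\|Y\|}\le\delta,\qquad
\sum_{Y\supsetneq\{0\}}|w(Y)|\e^{\|Y\|}\le\delta .
\]
\end{lemma}

\begin{proof}
We bound each $\sB_R$ by the product of the norms of its factors. The maps $\iota^{(k)},\pi^{(k)}$ cost at
most $C$ per excited block, and a marked block gives $\varepsilon$. In a block $k\neq0$ met by a nonlocal
cluster, the local clusters and the normalization give at most $\e^{C\xi}$, by~\eqref{eq:mu}. The local
clusters of the central block give at most $C_*=\exp\mu(B\subset I_0)$, which is $1$ here. The link $S$
of a nonlocal cluster $B$ has $\diam S\le d_B+2$, so $\|S\|\le2|B|+g(d_B)+3$. Define
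\[
v(\{k\})=C\varepsilon,\qquad
v(S)=\int_{B\text{ has link }S}\e^{C\xi|B|}\,\dd\mu(B)\quad(|S|\ge2).
\]
Both sums in the lemma are then at most $CC_*\sup_k(\Theta(\{k\})-1)$, where
\[
\Theta(S_0)=\sum_{m\ge0}\frac1{m!}\sum_{S_1,\dots,S_m}v(S_1)\cdots v(S_m),
\]
and the inner sum is restricted to those $S_i$ for which the incompatibility graph of $S_0,\dots,S_m$ is
connected. By~\eqref{eq:nonlocal} and~\eqref{eq:eps}, $\delta'=\sup_k\sum_{S\ni k}v(S)\e^{|S|}$ can be
made arbitrarily small. Assume that $3\delta'\le1$.

Bound the indicator of connectedness by the number of spanning trees. Let $\Theta_d(S_0)$ be the
contribution of the trees of depth at most $d$ from the root $S_0$. Then $\Theta_0=1$ and
\[
\Theta_{d+1}(S_0)=\exp\sum_{\dist(S,S_0)\le1}v(S)\Theta_d(S).
\]
Induction on $d$ gives
\begin{equation}\label{eq:Theta}
\Theta(S_0)\le\e^{3\delta'|S_0|},
\end{equation}
and the lemma follows.
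\end{proof}

From now on $\delta\le1/3$. For $\mathcal J\subset\cI\setminus\{0\}$, let $\Xi(\mathcal J)$ be the sum of
$\prod_iw(Y_i)$ over all pairwise compatible families of subsets of $\mathcal J$, including the empty
family. By Lemma~\ref{lem:bound}, for every finite $Y$,
\[
\sum_{Y'\not\ni0,\ \dist(Y',Y)\le1}|w(Y')|\e^{|Y'|+g(1+\diam Y')}\le|Y| .
\]
Under this condition, the theorem of Koteck\'y and Preiss~\cite{KP} states that
\begin{equation}\label{eq:KP}
\Xi(\mathcal J)=\exp\sum_{Y'\subset\mathcal J}\phi(Y'),\qquad
\sum_{\dist(Y',Y)\le1}|\phi(Y')|\,\e^{g(1+\diam Y')}\le|Y| .
\end{equation}
Here we have grouped the terms of their expansion according to their support $Y'$. The number $\phi(Y')$
is an analytic function of the weights of the subsets of $Y'$.

Let $\cI'=\{k\in\cI\mid|k|\ge2\}$. Singling out the polymer which contains $0$ in Lemma~\ref{lem:factor},
we get
\begin{equation}\label{eq:r}
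Z_{T,t}=\e^{\lambda^2t\bF_2(\alpha)}\,\Xi(\cI')\,r_{T,t},\qquad
r_{T,t}=\sum_{Y\ni0}w(Y)\exp\Big(-\sum_{Y'\subset\cI',\,\dist(Y',Y)\le1}\phi(Y')\Big).
\end{equation}
Set $\mathsf p(\alpha)=\sum_{Y\subset\ZZ,\,\max Y=0}\phi(Y)$, computed with the bulk weights. These weights
are analytic in $\alpha$. By~\eqref{eq:KP} the series converges uniformly on $\cU$, so $\mathsf p$ is
analytic, and $|\mathsf p|\le1$. For real $\alpha$ we define
\begin{equation}\label{eq:F}
\bF(\alpha)=\lambda^2\big(\bF_2(\alpha)+\xi^{-1}\Re\mathsf p(\alpha)\big).
\end{equation}

\begin{proposition}\label{prop:asym}
Under the conditions of Lemma~\ref{lem:bound}:
\ben
\item $|r_{T,t}-w(\{0\})|\le\delta$.
\item If $T,T',t,t'\ge(2k+3)\ell$, then $|r_{T,t}-r_{T',t'}|\le C\e^{-g(k)}$. The same holds with $t=t'=0$.
\item For real $\alpha$, uniformly in $T$,
\[
|Z_{T,t}|=|r_{T,t}|\exp\Big(t\bF(\alpha)+O\Big(\sum_{0\le k\le t/\ell}\e^{-g(k)}\Big)\Big).
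\]
\een
\end{proposition}

\begin{proof}
(1) The exponent in~\eqref{eq:r} is zero for $Y=\{0\}$, and has modulus at most $|Y|$ in general.

(2) The subsets of $[-2k,2k]$ have the same weights in both expansions. The terms of~\eqref{eq:r} with
$Y\not\subset[-k,k]$ have $\diam Y\ge k$. For the other terms, the two exponents differ by at most
$2|Y|\e^{-g(k)}$, by~\eqref{eq:KP}. Hence the difference is at most
$C\e^{-g(k)}\sup_{T,t}\sum_{Y\ni0}|w(Y)|\e^{\|Y\|}$.

(3) For $t=0$ we have $Z_{T,0}=1$ and $w(\{0\})=1$. By~\eqref{eq:r} and Part~(1),
$|\Xi(\cI'\cap\,]-\infty,0[)|$ lies between $3/4$ and $3/2$. The rest of the exponent of $\Xi(\cI')$ is
$\sum_{k=2}^n\sum_{Y\subset\cI',\,\max Y=k}\phi(Y)$. Each inner sum has modulus at most $1$. For $k<n$,
its terms with $Y\subset[2,k]$ are bulk terms. All other sets with $\max Y=k$ have $1+\diam Y\ge k$.
By~\eqref{eq:KP}, the inner sum thus differs from $\mathsf p(\alpha)$ by at most $2\e^{-g(k)}$. Since
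$|n-t/\ell|\le1$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Existence of the NESS}\label{ssec:ness}

Let $\mathfrak k_j$ be the real span of $\{\e^{\ii sh_j}f'\mid s\in\RR,\,f'\in\cF_j\}$, and
$\mathfrak k_j^\perp$ its orthogonal complement for $\Re\langle\cdot,\cdot\rangle$. If
$f\in\mathfrak k_j^\perp$ and $f'\in\cF_j$, then $\varphi_j(f)$ anticommutes with
$\tau_j^s(\varphi_j(f'))$. The KMS condition gives $C_{ff'}(z+\ii\beta_j)=-C_{ff'}(z)$, so $C_{ff'}=0$ by
Liouville's theorem.

By density, it suffices to prove that $\omega_T(A)$ converges for $A=A_\sS\otimes A_\sR$, where $A_\sR$ is a
product of fields $\varphi_j(f)$ with $f\in\mathfrak k_j\cup\mathfrak k_j^\perp$. Let $p\in G$ record the
parity of $A_\sR$ in each reservoir. The group $G_0$ acts on $\cO$: the element $\zeta$ conjugates
$\cO_\sS$ by $P_\zeta$ and multiplies $\varphi_j$ by $(-1)^{\zeta_j}$. This action preserves $\omega$ and
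commutes with $\tau_\lambda$. Averaging over it, we may assume that
$P_\zeta A_\sS=(-1)^{\zeta\cdot p}A_\sS P_\zeta$.

Now $\omega_T(A)$ has the expansion of $Z_{T,0}$ with one extra $+$ vertex $x_A$ in the central block.
This vertex has charge $p$ and reservoir factor $A_\sR$. It acts on $\VV$ by the covariant operator
$[\rho]_\eta\mapsto[A_\sS\rho]_{\eta+p}$. Lemma~\ref{lem:factor} applies, and only the weights $w(Y)$ with
$0\in Y$ change. Call the new ones $w_A(Y)$.

In the proof of Lemma~\ref{lem:tree}, at most $\deg A_\sR$ tree lines end at $x_A$, and each is bounded by a
finite sum of translates of $c$. The clusters made of $x_A$ and $m$ other vertices thus have mass at most
$C_A(C|\lambda|)^m$, where $C$ does not depend on $A$. Take the set of blocks met by this cluster as the
root $S_0$ in~\eqref{eq:Theta}. For $|\lambda|$ below a threshold independent of $A$, we obtain
\[
\sup_T\sum_{Y\ni0}|w_A(Y)|\e^{\|Y\|}<\infty .
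\]
Let $r^A_{T,0}$ be defined by~\eqref{eq:r} with $w_A$ in place of $w$. The proof of
Proposition~\ref{prop:asym}(2) shows that it converges as $T\to\infty$. Hence so does
$\omega_T(A)=r^A_{T,0}/r_{T,0}$.

If $A_\sR=\one$, then $w_A(\{0\})=\tr(\rho_0A_\sS)$, and the other terms of $r^A_{T,0}$ add up to at most
$\delta\|A_\sS\|$. Thus $\omega_{+\sS}=\rho_0+O(\delta)$, which is faithful for small $\delta$. This proves
Part~(1).

\subsection{2TMEP, QPSC and EAST parts of the PREF}

Let $\alpha\in[-\vartheta,1+\vartheta]$ and $t\ge\ell$. Then $w(\{0\})$ equals $\tr(X_\alpha\rho_0)$ for
$T\ge\ell$, and $\tr(X_\alpha\omega_\sS)$ for $T=0$. Both are at least
$c_0=\min_\alpha\min\spec(X_\alpha)>0$. Choose $\delta\le c_0/2$. Since $g$ is unbounded,
Proposition~\ref{prop:asym} gives
\[
\log|Z_{T,t}|=t\bF(\alpha)+o(t),\qquad\text{uniformly in }T.
\]
The case $T=0$ gives the limit for $\fF^\ttm_{\omega,t}$, and then~\eqref{eq:rigid} gives it for
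$\fF^\ttm_{\omega_+,t}$. Letting $T\to\infty$ with $\alpha_-=0$ and with $\alpha_-=-\alpha/2$, we obtain it
for the moduli of $\fF^\qpsc_{\omega_+,t}$ and $\fF^\anc_{\omega_+,t}$. This suffices, because the principal
logarithm has bounded imaginary part.

By~\eqref{eq:F}, $\bF$ is real-analytic and $|\lambda^{-2}\bF-\bF_2|\le1/\xi$. Here $\xi$ can be taken
arbitrarily large as $\lambda\to0$. This proves Part~(2). Part~(4) follows from the symmetry of
$\fF^\ttm_{\omega,t}$.

\subsection{Nonvanishing of $\bF$}

The dichotomy is obtained as in~\cite[Section~5.5]{SF}. The function $\bF$ is convex and analytic.
By~\eqref{eq:known} and convexity, $\bF(0)=\bF(1)=0$ and $\bF'(0)=-\omega_+(\sigma)$. So $\bF=0$ if
$\omega_+(\sigma)=0$, and $\bF$ is strictly convex otherwise. If all $\beta_j$ equal $\beta$, then
$\sigma=-\beta\,\partial_t\tau_\lambda^t(H_\sS+\lambda V)|_{t=0}$, and $\omega_+(\sigma)=0$ by invariance.

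For the last claim of Part~(3), it is enough to show that $\bF_2(1/2)\ne0$. The KMS relation
$\hat c_{ba}(-u)=\e^{-\beta_{j(a)}u}\hat c_{ab}(u)$ gives $\sum_J\e^{-s_J}JJ^*=\sum_JJ^*J$. With
$\rho=\rho_{1/2}$, we deduce that
\[
\bF_2(\tfrac12)\tr\rho^2=\tr\big(\rho\,K^0_{1/2}\rho\big)
=-\frac12\sum_J\tr\big|J\rho-\e^{-s_J/2}\rho J\big|^2 .
\]
If this vanishes, then $\rho\,\e^{\beta_jH_\sS/2}$ commutes with the jump operators of the $j$-th reservoir.
It is thus a scalar for every effective reservoir. If two of these have different temperatures, $H_\sS$ is
a scalar. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Correlations decaying like $1/t$}

We use the familiar fact that a sharp band edge creates a bound state at any coupling. Take one reservoir,
with $h$ the multiplication by $s$ on $L^2([1,3])$ and $f=1$. Let $H_\sS=\sigma_z$ and
$V=\sigma_x\otimes\varphi(f)$. Integration by parts gives $C_{ff}(t+\ii y)=O(1/|t|)$. The frequencies $\pm2$
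lie inside the band, and \Reg{} and \FGR{} hold. For $E\in\,]0,1[\,\cup\,]3,\infty[$ set
\[
A_E=\sigma_y-\frac{2\ii}E\sigma_x+\ii\sqrt2\lambda\,\sigma_z\otimes
\big(a^*((E-h)^{-1}f)+a((E+h)^{-1}f)\big).
\]
The derivation $-\ii\partial_t\tau_\lambda^t|_{t=0}$ acts as
\begin{gather*}
\sigma_x\mapsto2\ii\sigma_y,\qquad\sigma_y\mapsto-2\ii\sigma_x+2\ii\lambda\sigma_z\otimes\varphi(f),\\
\sigma_z\otimes a^*(f')\mapsto\sigma_z\otimes a^*(hf')-\tfrac{\ii\lambda}{\sqrt2}\langle f,f'\rangle\sigma_y,\qquad
\sigma_z\otimes a(f')\mapsto-\sigma_z\otimes a(hf')-\tfrac{\ii\lambda}{\sqrt2}\langle f',f\rangle\sigma_y .
\end{gather*}
Hence $\tau_\lambda^t(A_E)=\e^{\ii tE}A_E$ whenever
\[
1-\frac4{E^2}-2\lambda^2\int_1^3\frac{\dd s}{E^2-s^2}=0 .
\]
For $\lambda\ne0$, the left side goes from $-\infty$ to $+\infty$ on $]0,1[$, and from $-\infty$ to $1$ on
$]3,\infty[$. So there are roots $E_1<1$ and $E_2>3$. The anticommutator $\{A_{E_1}^*,A_{E_2}\}$ is a scalar
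which oscillates with frequency $E_2-E_1$, and so it vanishes. Therefore
\begin{align*}
\omega(A_{E_1}^*A_{E_2})&=\tfrac12\,\omega([A_{E_1}^*,A_{E_2}])\\
&=\lambda^2\int_1^3\tanh\frac{\beta s}2
\left(\frac1{(E_1-s)(E_2-s)}-\frac1{(E_1+s)(E_2+s)}\right)\dd s<0 .
\end{align*}
Thus $\omega_t(A_{E_1}^*A_{E_2})$ has no limit. This proves Part~(1).

\medskip
We turn to Part~(2). We shall add to the form factors small components at high energy. They hardly affect
the Davies generator, but in the QPSC functional they insert a positive matrix $W$ at time $0$. The prefactor
$r_{T,t}$ is then close to $\tr(X_\alpha W\rho_0)$, and the trace of a product of three positive matrices can
vanish.

\subsection{The small system}\label{ssec:small}

Let $\cK=\CC^3\oplus\CC e$, $H_\sS=|e\rangle\langle e|$, $M=2$, $\beta_1=1$, $\beta_2=1/2$ and
$\fH=\ell^2(\NN)$. All couplings are linear, $R_a=\varphi_{j(a)}(f_a)$. Fix a unit vector $v\in\CC^3$ and a
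positive definite matrix $\sG_2$ on $\CC^3$ of which $v$ is not an eigenvector. For a small $\epsilon>0$, let
$\sG_1=|v\rangle\langle v|+\epsilon\one$. Write $\sG_j=\sum_{k=1}^3|v_{jk}\rangle\langle v_{jk}|$.

The $j$-th reservoir is coupled to the three operators $|e\rangle\langle v_{jk}|+|v_{jk}\rangle\langle e|$,
which makes it effective. The corresponding form factors are $\tilde f_a(s)=\e^{-s^2}\se_a$, with real
orthonormal $\se_a\in\fH$. The first reservoir is also coupled to two rank one orthogonal projections $Q_1,Q_2$
in $\CC^3$, with $Q_1Q_2=0$. Their form factors will contribute $O(\epsilon)$ to $K_\alpha$, independently of
$\alpha$.

\medskip\noindent{\bf The stationary state.} For $\epsilon=0$ the jump operators still have trivial commutant.
So $K_0^0$ has a unique stationary state $\rho=\rho_g\oplus\rho_e>0$, and $\rho_0\to\rho$ as $\epsilon\to0$.
We claim that $v$ is not an eigenvector of $\rho$.

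Let $\gamma_j>0$ be the value of $\hat c_{aa}(-1)$ for the three couplings of the $j$-th reservoir, so that
$\hat c_{aa}(1)=\e^{\beta_j}\gamma_j$. At $\epsilon=0$, the restriction of $\sA$ to $\CC^3$ is
$\sA_g=\sum_j(\gamma_j/2+\ii d_j)\sG_j$ with $d_j\in\RR$. Stationarity reads
$\sA_g\rho_g+\rho_g\sA_g^*=\rho_e\sum_j\e^{\beta_j}\gamma_j\sG_j$. With
$\Sigma=\rho_g/\rho_e-\e^{\beta_2}$, this becomes
\[
\sA_g\Sigma+\Sigma\sA_g^*=(\e^{\beta_1}-\e^{\beta_2})\gamma_1|v\rangle\langle v| .
\]
Suppose that $\Sigma=d|v\rangle\langle v|+\Sigma'$ with $\Sigma'v=0$. The trace against $\Sigma'$ gives
$\tr(\Sigma'(\sA_g+\sA_g^*)\Sigma')=0$. So $\Sigma'=0$ and $d\ne0$. Applying the equation to $v$, we find
$\sA_gv\in\CC v$, and hence $\sG_2v\in\CC v$. This contradiction proves the claim.

\medskip\noindent{\bf The projections.} By the claim, $\rho v=\varrho v+\varrho'v'$ for some
$\varrho,\varrho'>0$ and some orthonormal basis $(v,v',v'')$. Take a skew-adjoint $\mathsf Z$ on $\CC^3$ with
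$\langle v,\mathsf Zv'\rangle=-1$ and $\langle v,\mathsf Zv''\rangle=\ii$. Let $Q_1,Q_2$ project onto the
vectors $\e^{s\mathsf Z}(v'\pm v'')$. Then
\[
z_{1,2}:=\frac{\langle v,Q_{1,2}\,\rho v\rangle}{\langle v,\rho v\rangle}
=\frac{s\varrho'}{2\varrho}(-1\pm\ii)+O(s^2).
\]
Fix a small $s>0$. The map $\cL(b)=1+b_1z_1+b_2z_2$ is then an affine bijection $\RR^2\to\CC$, and its zero
lies in $]0,\infty[^2$. Fix $\delta_0>0$ such that the compact convex set $\fB=\{b\mid|\cL(b)|\le\delta_0\}$ is
contained in $]0,\infty[^2$. Put $W(b)=\one+b_1Q_1+b_2Q_2$.

\medskip\noindent{\bf The left eigenvector.} The eigenvalue equation for $X_\alpha=X_g\oplus x$ is
\[
\bF_2X_g=x\sum_j\gamma_j\e^{\alpha\beta_j}\sG_j+O(\tr X_g),\qquad
\bF_2\,x=\sum_j\gamma_j\e^{(1-\alpha)\beta_j}\tr(\sG_jX_g)+O(x),
\]
with errors uniform in $\alpha\in\RR$. Thus $(\bF_2+C)\tr X_g\ge C^{-1}\e^\alpha x$ and
$(\bF_2+C)x\ge C^{-1}\e^{-\alpha/2}\tr X_g$. It follows that $\bF_2\to\infty$ as $\alpha\to\infty$. The two
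equations then give $X_\alpha/\tr X_\alpha\to(\sG_1/\tr\sG_1)\oplus0$. We can therefore fix $\epsilon$, and
then $n_0\ge2$, such that
\begin{equation}\label{eq:approx}
\left|\frac{\tr(X_nW(b)\rho_0)}{\tr(X_n\rho_0)}-\cL(b)\right|\le\frac{\delta_0}2
\qquad(n\ge n_0,\ b\in\fB).
\end{equation}
This holds uniformly in the $O(\epsilon)$ contribution of $Q_1$ and $Q_2$ to $K_\alpha$.

\subsection{An auxiliary function}

Let $\psi_s(u)=u\,\e^{-u^2/2+\ii su}\in L^2(\RR_+)$, and let $\Omega$ be the vacuum of the fermionic Fock
space over $L^2(\RR_+)$. Note that
\[
\mathsf k(r)=\langle\psi_r,\psi_0\rangle=\int_0^\infty u^2\e^{-u^2-\ii ru}\dd u=O((1+|r|)^{-3}).
\]
For $m\ge1$ define
\[
\Gamma_m=(-\ii)^{2m}\int\big\langle\Omega,a(\psi_{s_m})\cdots a(\psi_{s_1})
a^*(\psi_{-s'_1})\cdots a^*(\psi_{-s'_m})\Omega\big\rangle\,\dd s\,\dd s',
\]
where $0<s_1<\dots<s_m$ and $0<s'_1<\dots<s'_m$.

\begin{lemma}
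$\Gamma(\kappa)=\sum_{m\ge1}\Gamma_m\kappa^m$ is a homeomorphism of $[0,\infty[$.
\end{lemma}

\begin{proof}
By Wick's theorem the integral converges absolutely, and
$|\Gamma_m|\le(\int_0^\infty r|\mathsf k(r)|\dd r)^m/m!$. Insert a factor $\e^{-y(s_m+s_m')}$ with $y>0$. The
expression becomes $\langle\Psi_y^+,\Psi_y^-\rangle$, where
\[
\Psi_y^\pm=(\pm\ii)^m\int\e^{-ys_m}a^*(\psi_{\pm s_1})\cdots a^*(\psi_{\pm s_m})\Omega\,\dd s
\]
is $\sqrt{m!}$ times the antisymmetrization of $\prod_k\big(-\psi_0(u_k)/(u_k+\dots+u_m\pm\ii y)\big)$. This
function is dominated by $\prod_k\psi_0(u_k)/u_k\in L^2$. So $\Psi_y^+$ and $\Psi_y^-$ have the same limit as
$y\downarrow0$, and $\Gamma_m\ge0$. Finally, $\Gamma_1=\int_0^\infty\e^{-u^2}\dd u>0$.
\end{proof}

\subsection{The form factors}

The form factors of $Q_1,Q_2$ depend on a parameter $\mathbf b=(b_n)_{n\ge n_0}$, with
$b_n=(b_{n,1},b_{n,2})\in\fB$. They also depend on numbers $\lambda_n>0$ and $E_n\ge1$, which will be chosen
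independently of $\mathbf b$. Let $\kappa_{n,i}=\Gamma^{-1}(b_{n,i})$, and let $\bar\kappa$ be the largest
possible value of these numbers. Put
\[
\theta(s)=\pi^{-1/2}\int_{-\infty}^s\e^{-r^2}\dd r,\qquad
\chi_n(s)=\lambda_n^{-1}\sqrt{2/E_n}\;s\,\theta(s)\,\e^{-ns/2-s^2/(2E_n^2)},
\]
and, for $i=1,2$,
\[
\tilde f_i(s)=\sqrt\epsilon\,\e^{-s^2}\se_i
+\sum_{n\ge n_0}\sqrt{\kappa_{n,i}}\,\big(\chi_n(s)\se_{n,i}+\chi_n(-s)\overline{\se_{n,i}}\big).
\]
The vectors $\se_a$ ($a\in\cA$) are real, and together with all $\se_{n,i}$ and $\overline{\se_{n,i}}$ they form
an orthonormal family in $\fH$.

On horizontal strips, the entire function $\theta$ is bounded and has Gaussian decay as $\Re s\to-\infty$. Once
$\lambda_n$ is given, we therefore have, for all large $E_n$,
\begin{equation}\label{eq:chi}
\bar\kappa|\chi_n(s)|^2\le\epsilon\,2^{-n}\e^{-(n-1/2)|\Re s|}\qquad(|\Im s|\le n).
\end{equation}
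We require~\eqref{eq:chi} for all $n\ge n_0$. Since each $\chi_n$ also has Gaussian decay on horizontal strips,
the model is analytic.

By~\eqref{eq:Cff}, the $n$-th term of $\tilde f_i$ adds $\kappa_{n,i}C_n$ to its correlation function, where
\[
C_n(z)=\frac12\int_\RR\frac{\chi_n(u)^2+\chi_n(-u)^2}{1+\e^{-u}}\,\e^{\ii zu}\dd u .
\]
Moving the contour to $\Im u=\pm2$ and using~\eqref{eq:chi}, we obtain, with an absolute constant $C$,
\begin{equation}\label{eq:Cn}
\bar\kappa|C_n(t+\ii y)|\le C\epsilon\,2^{-n}\e^{-2|t|}\qquad(1-n\le y\le n).
\end{equation}
As $\chi_n(0)=0$, these terms do not change the jump operators. They add to $\sA$ imaginary multiples of $Q_1$
and $Q_2$, of size $O(\epsilon)$. For fixed $\alpha$, the operator $K_\alpha$ thus stays in a compact family to
which the proof of Proposition~\ref{prop:spec} applies. On this family~\eqref{eq:gap} and~\eqref{eq:approx}
hold uniformly.

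The value $y=-n$ is not covered by~\eqref{eq:Cn}. Writing $E=E_n$, we have for $r\ge0$
\[
\mathsf k_E(r):=\lambda_n^2C_n(-r-\ii n)=\frac1E\int_\RR\theta_n(u)\,u^2\e^{-u^2/E^2}\e^{-\ii ru}\dd u,\qquad
\theta_n(u)=\frac{\theta(u)^2+\e^{2nu}\theta(-u)^2}{1+\e^{-u}} .
\]
In the strip $|\Im u|\le3$, $\theta_n$ tends exponentially fast to $1$ at $+\infty$ and to $0$ at $-\infty$. On the
line $\Im u=-2$, the function $\theta_n(u)u^2\e^{-u^2/E^2}$ therefore has $L^1$ norm $O(E^3)$, and its third
derivative has $L^1$ norm $O(1)$. With a constant depending only on $n$,
\begin{equation}\label{eq:kE}
|\mathsf k_E(r)|\le C(n)\,E^2(1+Er)^{-3}\e^{-2r},\qquad
\lim_{E\to\infty}E^{-2}\,\mathsf k_E(r/E)=\mathsf k(r).
\end{equation}

\subsection{Choice of $\lambda_n$ and $E_n$}\label{ssec:stage}

Suppose that $\lambda_m,E_m$ have been fixed for $m<n$. Consider $Z_{T,t}$ with $\lambda=\lambda_n$,
$\alpha_-=0$ and $\alpha_+=n$. All clusters are single lines. For each line,
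$\Im(z_{x'}-z_x)/\beta_j\in\{0,n,-n\}$. The value $-n$ occurs only for two $+$ vertices at times $s>0>s'$.

For such a line with label $i\in\{1,2\}$, we split off the term $\kappa_{n,i}C_n(s'-s-\ii n)$. We treat it as a
separate kind of cluster, called a \emph{boundary line}. By~\eqref{eq:Cn}, all remaining lines are bounded by
$c(t)=D_n\e^{-2|t|}$, where $D_n$ depends only on $n$ and on the earlier choices. We take $g(t)=t$. For linear
couplings, the estimates of Sections~\ref{sec:dyson}--\ref{sec:polymer} depend on the form factors only through
$c$ and $K_0,K_n$. They are thus uniform in $\mathbf b$ and in all later choices obeying~\eqref{eq:chi}.

We run the expansion with the central block $I_0=[-E^{-1/2},E^{-1/2}]$, shifting the other blocks outwards. This
changes the normalization by a bounded factor, and does not change the bulk weights. By~\eqref{eq:kE}, the
boundary lines have total $\mu$-mass at most $C\int_0^\infty r|\mathsf k_E(r)|\e^r\dd r\le C(n)$. Hence the
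constant $C_*$ in the proof of Lemma~\ref{lem:bound} is bounded independently of $\xi,\lambda_n,E$. A boundary line
which is not contained in $I_0$ is a nonlocal cluster with $s-s'>E^{-1/2}$. These lines have mass $O(E^{-1/2})$.

Consequently, Lemma~\ref{lem:bound} and Proposition~\ref{prop:asym} hold with any prescribed $\delta$, provided we
choose $\xi$ large, then $\lambda_n<\min(\epsilon_n,1/n)$ small, and then $E$ large.

It remains to compute $\sT_0$ as $E\to\infty$. The other lines in $I_0$ have mass $O(E^{-1/2})$ and can be dropped.
The free evolution commutes with left multiplication by $Q_i$, and tends to the identity. Diagrams using both labels
vanish, because $Q_1Q_2=0$. In a diagram with $m$ boundary lines of label $i$, time order and contour order agree,
and the $2m$ vertices give the factor $(-\ii)^{2m}Q_i$. Rescale the times by $E$. By~\eqref{eq:kE} and dominated
convergence, these diagrams add up in the limit to left multiplication by $\Gamma_m\kappa_{n,i}^mQ_i$. Thus $\sT_0$
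converges to left multiplication by $W(b_n)$, and
\[
w(\{0\})\to\tr\big(X_nW(b_n)\rho_0\big),
\]
uniformly in $\mathbf b$ and in the later choices.

By Proposition~\ref{prop:asym}(2), the limit $r_n(\mathbf b)=\lim_{T,t\to\infty}r_{T,t}/\tr(X_n\rho_0)$ exists. By
Proposition~\ref{prop:asym}(1) and~\eqref{eq:approx}, we can fix $\delta,\xi,\lambda_n,E_n$, in this order, so
that~\eqref{eq:chi} holds, $2\delta\le\tr(X_n\omega_\sS)$, and
\begin{equation}\label{eq:rn}
|r_n(\mathbf b)-\cL(b_n)|\le\delta_0\qquad\text{for all }\mathbf b .
\end{equation}
This completes the inductive construction.

\subsection{Vanishing of the prefactor}

Give $\prod_{n\ge n_0}\fB$ the product topology. By~\eqref{eq:Cn}, the lines depend continuously on $\mathbf b$.
By dominated convergence, so do $K_0$, $K_n$ and each $r_{T,t}$. Since the limit defining $r_n$ is uniform, $r_n$
is continuous. By~\eqref{eq:rn},
\[
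\mathbf b\mapsto\Big(\cL^{-1}\big(\cL(b_n)-r_n(\mathbf b)\big)\Big)_{n\ge n_0}
\]
is a continuous map of this compact convex set into itself. By the Schauder--Tychonoff theorem it has a fixed
point. At this point $r_n(\mathbf b)=0$ for all $n\ge n_0$. We take the corresponding model.

For $n$ large, \NESS{} holds at $\lambda_n$ by Theorem~\ref{thm:main}(1). Since $g(t)=t$, the error term in
Proposition~\ref{prop:asym}(3) is bounded, and Part~(2) of the same proposition gives
$|r_{T,t}|\le C\e^{-\min(T,t)/2\ell}$. Letting $T\to\infty$, we obtain
\[
\big|\fF^\qpsc_{\omega_+,t}(n)\big|\le C\,\e^{t(\bF(n)-1/(2\ell))},
\]
where $\bF(n)$ is given by~\eqref{eq:F}, and $C$ and $\ell$ depend on $n$.

For $T=0$ there are no boundary lines. The expansion with $I_0=\{0\}$ has the same bulk weights, and
$|r_{0,t}|\ge\tr(X_n\omega_\sS)-\delta\ge\delta$. Hence $t^{-1}\log\fF^\ttm_{\omega,t}(n)\to\bF(n)$. This proves
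Part~(2). \hfill$\Box$

\subsection{Comparison with the resonance scheme of~\cite{SF}}

In~\cite[Section~5.3]{SF}, the QPSC part of the PREF is deduced from the nonvanishing of a residue built from two
resonance projections. The limit of $r_{T,t}$ plays the same role here. As $\lambda\to0$ at fixed $\alpha$, both
reduce to the trace of a product of two positive definite matrices, up to positive factors. The example shows
that this positivity need not survive at fixed $\lambda$ when $\alpha$ grows.

\end{document}
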